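\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dir}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Lyapunov exponents via the Dirichlet norm]{Lyapunov exponents of uniformly hyperbolic random matrix products via the Dirichlet norm}
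\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37H15, 47B33, 65P99}
\keywords{Lyapunov exponent, random matrix products, uniform hyperbolicity, Dirichlet space}

\begin{abstract}
We consider projectively uniformly hyperbolic products of real $2\times2$ matrices along a transitive Markov shift. Alibabaei proved that their top Lyapunov exponent is a series in the powers of an explicit infinite matrix, that it depends real analytically on the data, and that the exponent and each of its derivatives can be found within error $\vep$ in $O((\log(1/\vep))^3)$ arithmetic operations. We give a short proof of all these results. A change of variables in an area integral shows that, in the Dirichlet norm, the infinite matrix is a strict contraction and is exponentially close to its truncations. A telescoping sum then identifies the series with the exponent.
\end{abstract}

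\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries and main results}

This article gives a short, self-contained proof of the main results of Alibabaei \cite{A26} on the top Lyapunov exponent of uniformly hyperbolic random matrix products.

Let $X$ be a finite alphabet, let $A=\{A_i\}_{i\in X}\subset\GL_2(\R)$, and let $P$ be an irreducible stochastic matrix on $X$. Write $\Sigma$ for the associated topological Markov shift and $(i_n)_{n\ge0}$ for the stationary Markov chain. The theorem of Furstenberg and Kesten \cite{FK60} says that
\[
\lambda=\lambda(A,P)=\lim_{n\to\infty}\frac1n\log\|A_{i_n}\cdots A_{i_1}\|
\]
exists and is constant almost surely. We call $\lambda$ the \emph{(top) Lyapunov exponent}.

Kingman \cite{K73} and Peres \cite{Pe92} drew attention to the problem of computing $\lambda$. For independent positive matrices, Pollicott \cite{Po10} gave an algorithm based on Fredholm determinants, which was made more precise by Jurga--Morris \cite{JM19} and extended to Markov chains by Wang--Steinsaltz \cite{WS19}. Bandtlow--Slipantschuk \cite{BS20} proved exponential convergence for finite-rank approximations of holomorphic transfer operators, and used them to compute exponents of positive matrices. Alibabaei obtained a series formula and a cubic bound on the cost, first for independent positive matrices \cite{A26-2} and then under \emph{projective uniform hyperbolicity} \cite{A26}. This hypothesis and the related notion of a \emph{multicone} are recalled in Subsection \ref{sub:markov}.

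The four theorems below are \cite[Theorems 1.1--1.4]{A26}. We write $\mathbb N_0=\{0,1,2,\dots\}$.

\begin{theorem}\label{thm:series}
Given a multicone for $(A,\Sigma)$, one can construct explicitly a finite set $C$, a probability vector $(\pi_r)_{r\in C}$, an infinite matrix $T$ acting on a subspace of $\ell^\infty(\mathbb N_0)^C$, and a vector $v$ in that subspace, such that
\[
\lambda=\sum_{n=0}^\infty[T^nv]_0 .
\]
Here $[h]_0$ is the average, with weights $\pi_r$, of the $0$-th entries of the sequences $h_r$.
\end{theorem}

Finite sections of $T$ turn this formula into an algorithm.

\begin{theorem}\label{thm:cost}
For projectively uniformly hyperbolic $(A,\Sigma)$, an approximation of $\lambda$ with error less than $\vep$ can be computed in $O((\log(1/\vep))^3)$ arithmetic operations.
\end{theorem}

Analytic dependence of $\lambda$ goes back to Ruelle \cite{Ru79} for the matrix entries and to Peres \cite{Pe92} for the transition probabilities. In the next two theorems both vary.

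\begin{theorem}\label{thm:analytic}
Let $A(t)$ and $P(t)$ be real analytic in $t$, with $\Sigma$ independent of $t$, and let $(A(t_0),\Sigma)$ be projectively uniformly hyperbolic. Then $\lambda(t)=\lambda(A(t),P(t))$ extends holomorphically to an explicit complex neighborhood $\Omega$ of $t_0$. In particular, $\lambda$ is real analytic near $t_0$, and its Taylor series at $t_0$ converges uniformly on every closed disk in $\Omega$ with center $t_0$.
\end{theorem}

\begin{theorem}\label{thm:deriv}
In the situation of Theorem \ref{thm:analytic}, fix $q\ge1$. An approximation of $\lambda^{(q)}(t_0)$ with error less than $\vep$ can be computed in $O((\log(1/\vep))^3)$ arithmetic operations.
\end{theorem}

As in \cite{A26}, the implied constants depend on the system, and we do not count the cost of finding a multicone. In Theorem \ref{thm:deriv} the Taylor coefficients of $A$ and $P$ up to order $q$ are part of the input.

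\medskip

It is observed in \cite[Subsection 2.1]{A26-2} that $T$ need not be a contraction of $\ell^\infty$. Accordingly, \cite{A26} sums the series by means of a Wasserstein contraction and the variational formula of Malheiro--Viana, after a reduction to aperiodic chains. It then controls the truncation by iterated contour integrals, and makes further estimates for complex parameters. Our observation is that $T$ \emph{is} a contraction once the $k$-th coordinate is given the weight $\sqrt k$, that is, in the Dirichlet norm. One inequality, Lemma \ref{lem:area}, then replaces all of these estimates. We need no stationary measures on projective space, no spectral theory and no aperiodicity.

Several ingredients are borrowed. The passage to components of the multicone and to local charts is from \cite{A26}. So is $T$, up to transposition and time reversal (Remark \ref{rmk:same}). Conformal invariance of the Dirichlet integral is classical, and is a basic tool for composition operators on the Dirichlet space; see \cite{LLQR15}. Taylor truncation of holomorphic transfer operators appears in \cite{SBJ13}. Finding a mean growth rate from a Poisson equation is a standard device, associated with Gordin \cite{Go69}. The contribution here is the choice of norm and the short proof that it allows. Our error bounds differ from those of \cite{A26}, and we do not repeat its certified numerical computations.

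\subsection{Roadmap of the paper}

Section \ref{sec:prep} contains the definitions and the key inequality. Theorem \ref{thm:series} is proved in Section \ref{sec:series}, and Theorem \ref{thm:cost} in Section \ref{sec:eval}. The estimates in these sections allow complex data from the start, so Theorems \ref{thm:analytic} and \ref{thm:deriv} follow from the theorems of Weierstrass and Cauchy (Sections \ref{sec:analytic} and \ref{sec:deriv}). Appendix \ref{sec:app} records the standard construction of invariant cones from hyperbolicity.

\subsection{Example}

Choose the following two matrices independently and with equal probabilities:
\[
B_\pm=\frac{\sqrt3}{18}\begin{pmatrix}1&\mp1\\ \pm27&81\end{pmatrix}.
\]
This is the two-step system of \cite[Example 2]{A26} at $t=3$, in local coordinates. The M\"obius maps $f_\pm(z)=(z\mp1)/(81\pm27z)$ send the unit disk into the disk of radius $1/27$. Identifying a function with its Taylor coefficients, the construction of Section \ref{sec:series} becomes
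\[
Th=\tfrac12(h\circ f_++h\circ f_-)-h(0),\qquad
v(z)=\log\frac{9\sqrt3}{2}+\frac12\Log\Big(1-\frac{z^2}{9}\Big),
\]
with $[h]_0=h(0)$ and $\|T\|\le1/27$. To ten decimals, the first three terms of the series are
\[
2.0533835411-0.0000084676-0.0000000034=2.0533750701 .
\]
This agrees with twice the one-step exponent $1.0266875350257\ldots$ certified in \cite{A26}.

\section{Preparation}\label{sec:prep}

\subsection{Markov shifts and multicones}\label{sub:markov}

There are finitely many $A_i$ and they are invertible, so $\frac1n\log\|A_{i_n}\cdots A_{i_1}\|$ is uniformly bounded. Hence, for any matrix norm,
\begin{equation}\label{eq:mean}
\lambda(A,P)=\lim_{n\to\infty}\frac1n\,\E\log\|A_{i_n}\cdots A_{i_1}\|.
\end{equation}

Let $\widehat\Sigma$ be the space of sequences $\omega\in X^{\mathbb Z}$ with $P_{\omega_n\omega_{n+1}}>0$ for all $n$. Let $\sigma$ be the left shift, and put $A^n(\omega)=A_{\omega_{n-1}}\cdots A_{\omega_0}$. Square brackets around a vector, cone or matrix denote passage to $\RP^1$.

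\begin{definition}\label{def:puh}
The pair $(A,\Sigma)$ is \emph{projectively uniformly hyperbolic} if there are a continuous splitting into lines $\R^2=E^d(\omega)\oplus E^w(\omega)$ and an integer $N\ge1$ such that, for all $\omega\in\widehat\Sigma$, the matrix $A_{\omega_0}$ carries $E^d(\omega),E^w(\omega)$ to $E^d(\sigma\omega),E^w(\sigma\omega)$, and
\[
\|A^N(\omega)|_{E^w(\omega)}\|<\|A^N(\omega)|_{E^d(\omega)}\|.
\]
A \emph{multicone} is a family $\{M_i\}_{i\in X}$ of non-empty proper subsets of $\RP^1$, each a finite union of open arcs, with $[A_j](\overline{M_i})\subset M_j$ whenever $P_{ij}>0$.
\end{definition}

For the equivalence of these two notions see Avila--Bochi--Yoccoz \cite{ABY10} and Duarte--Dur\~aes--Graxinha--Klein \cite{DDGK25}. An easier statement is enough for us. For $L\ge1$, the \emph{$L$-block recoding} has as its letters the admissible words $w=w_{-L}\cdots w_L$. It moves from $w$ to $w'$ with probability $P_{w_Lw'_L}$ if $w'_k=w_{k+1}$ for all $k<L$, and it attaches to $w$ the matrix $A_w=A_{w_{-1}}$. This chain is irreducible, and the stationary sequence of matrices has the same law as before. So recoding does not change $\lambda$. It also takes analytic families to analytic families.

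\begin{proposition}\label{prop:cones}
If $(A,\Sigma)$ is projectively uniformly hyperbolic, then some block recoding has a multicone.
\end{proposition}

The proof is in Appendix \ref{sec:app}. From now on we may therefore assume that a multicone is given.

\subsection{The Dirichlet norm and contraction}

Let $\D$ be the open unit disk, and fix $0\le\rho<1$. For a holomorphic function $h(z)=\sum_{k\ge0}\hat h(k)z^k$ on $\D$, put
\[
\|h\|=\max\Big\{(1-\rho)|h(0)|,\ \Big(\sum_{k\ge1}k|\hat h(k)|^2\Big)^{1/2}\Big\}.
\]
The functions with $\|h\|<\infty$ form the \emph{Dirichlet space} $\Dir$, a Banach space. Since $|\hat h(k)|\le\|h\|$ for $k\ge1$, Taylor coefficients identify $\Dir$ with a subspace of $\ell^\infty(\mathbb N_0)$. Let $\Pi_m h$ be the Taylor polynomial of $h$ of degree less than $m$. Both $\Pi_m$ and $\Id-\Pi_m$ have norm at most $1$.

\begin{lemma}\label{lem:area}
Let $f$ be holomorphic on $\D$, either injective or constant, with $|f|\le\rho$. If $h\in\Dir$ vanishes to order at least $m\ge1$ at $0$, then
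\[
\|h\circ f\|\le\rho^m\|h\|.
\]
\end{lemma}

\begin{proof}
First, $|h(f(0))|\le\sum_{k\ge m}\rho^k\|h\|=\rho^m\|h\|/(1-\rho)$. This settles the constant term, and with it the case of constant $f$. Now let $f$ be injective, and let $dS$ be area measure, scaled so that $\D$ has mass $1$. In polar coordinates one finds $\int_{|z|<R}|h'|^2\,dS=\sum_k k|\hat h(k)|^2R^{2k}$ for $R\le1$, and likewise for $h\circ f$. Changing variables,
\[
\sum_{k\ge1}k\,|\widehat{h\circ f}(k)|^2=\int_{\D}|(h\circ f)'|^2\,dS=\int_{f(\D)}|h'|^2\,dS
\le\sum_{k\ge m}k|\hat h(k)|^2\rho^{2k}\le\rho^{2m}\|h\|^2.\qedhere
\]
\end{proof}

\section{Series representation of the Lyapunov exponent}\label{sec:series}

In this section we prove Theorem \ref{thm:series}.

\subsection{Contracting systems and local charts}\label{sub:charts}

A \emph{system} $(Q,B)$ is a finite directed graph, with vertex set $C$, together with a complex weight $Q_{rs}$ and a complex matrix
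\[
B_{rs}=\begin{pmatrix}a_{rs}&b_{rs}\\c_{rs}&d_{rs}\end{pmatrix}
\]
for each edge $r\to s$. We put $Q_{rs}=0$ on non-edges and require $Q\one=\one$, where $\one$ is the column vector of ones. Sums over $s$ run over the edges leaving $r$. Write
\[
f_{rs}(z)=\frac{a_{rs}z+b_{rs}}{c_{rs}z+d_{rs}},\qquad
\rho=\max_{r\to s}\,\max_{|z|\le1}|f_{rs}(z)|,\qquad
\kappa=\max_r\sum_s|Q_{rs}|\ge1 .
\]
We omit the subscripts when a single edge is under discussion.

\begin{definition}\label{def:system}
A system is \emph{contracting} if
\begin{enumerate}
\item[(S1)] $\Re d_{rs}>|c_{rs}|$ for every edge;
\item[(S2)] $\theta:=\kappa\rho<1$;
\item[(S3)] the matrix $Z=\Id-Q+\one\one^\top$ is invertible.
\end{enumerate}
In that case we put $\pi=\one^\top Z^{-1}$. A system is \emph{real} if $Q$ is an irreducible stochastic matrix and every $B_{rs}$ lies in $\GL_2(\R)$.
\end{definition}

For a real system, $\theta=\rho$, condition (S3) always holds, and $\pi$ is the stationary probability vector of $Q$. Indeed, if $xZ=0$, then multiplying by $\one$ gives $x\one=0$. Hence $x=xQ$, and irreducibility forces $x=0$. Also, the stationary vector solves $\pi Z=\one^\top$.

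With $(r_n)_{n\ge0}$ the stationary chain of a real system, we set
\[
G_n=B_{r_{n-1}r_n}\cdots B_{r_0r_1},\qquad
\lambda(Q,B)=\lim_{n\to\infty}\frac1n\,\E\log\|G_n\|.
\]
The limit exists by subadditivity.

\medskip

We now build a system from a multicone. Consider the pairs $r=(i,I)$, where $I$ is a component of $M_i$, and write $\tau(r)=i$. For each $j$ with $P_{ij}>0$, the connected set $[A_j](\overline I)$ lies in exactly one component $I'$ of $M_j$. Draw an edge $(i,I)\to(j,I')$. Let $C$ be a strongly connected component of this finite graph that no edge leaves.

Let $K=\{(x,y)^\top\in\R^2:|x|\le y\}$. For $r=(i,I)\in C$ we have $\overline I\ne\RP^1$, because some $[A_j]$ maps $\overline I$ into the proper subset $M_j$. Represent the two endpoints of $I$ by vectors $u_\pm$ with $[u_++u_-]\in I$, and define $U_r\in\GL_2(\R)$ by $U_r(\pm1,1)^\top=u_\pm$. Then $[U_r]$ maps $[K]$ onto $\overline I$ and $[\inte K]$ onto $I$. For each edge $r\to s$ in $C$, set
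\begin{equation}\label{eq:lift}
Q_{rs}=P_{\tau(r)\tau(s)},\qquad B_{rs}=\pm\,U_s^{-1}A_{\tau(s)}U_r .
\end{equation}
Either choice of sign maps the connected set $K\setminus\{0\}$ into $\inte K\cup(-\inte K)$. We take the sign for which the image lies in $\inte K$.

\begin{proposition}\label{prop:lift}
The system \eqref{eq:lift} is real and contracting, and $\lambda(Q,B)=\lambda(A,P)$. If the graph, the $U_r$ and the signs are kept fixed, then the system stays real, and the equality stays true, for any invertible real matrices $A_i$ and any stochastic $P$ with the same support.
\end{proposition}

\begin{proof}
The edges leaving $r$ correspond bijectively to the letters $j$ with $P_{\tau(r)j}>0$. So $Q$ is stochastic, and it is irreducible by the choice of $C$. For the same reason, $i_n=\tau(r_n)$ is a Markov chain with transition matrix $P$. It is stationary because $(r_n)$ is. Since
\[
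G_n=\pm\,U_{r_n}^{-1}A_{i_n}\cdots A_{i_1}U_{r_0}
\]
and $C$ is finite, \eqref{eq:mean} gives $\lambda(Q,B)=\lambda(A,P)$. So far we have used only \eqref{eq:lift} and the support of $P$.

Now fix an edge. From $B(\pm1,1)^\top\in\inte K$ we get $|b\pm a|<d\pm c$. Thus $d>|c|$ and $\rho_0=\max|f(\pm1)|<1$. On the unit circle, $|az+b|^2-\rho_0^2|cz+d|^2$ is an affine function of $\Re z$. It is non-positive at $z=\pm1$, hence on the whole circle. By the maximum principle, $|f|\le\rho_0$ on $\overline\D$. This proves (S1) and (S2).
\end{proof}

\subsection{The infinite matrix}

Let $(Q,B)$ be any contracting system. Give $\Dir^C$ the norm $\|h\|=\max_r\|h_r\|$, and let $\Pi_m$ act on each component. Define
\begin{gather}
(Th)_r=\sum_sQ_{rs}\big(h_s\circ f_{rs}-h_s(0)\big),\qquad
v_r(z)=\sum_sQ_{rs}\Log(c_{rs}z+d_{rs}),\label{eq:Tv}\\
[h]_0=\sum_r\pi_rh_r(0),\notag
\end{gather}
where $\Log$ is the principal branch.

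These objects are explicit in Taylor coordinates. For a given edge, $h\circ f-h(0)=\sum_{k\ge1}\hat h(k)f^k$ converges uniformly on $\D$. Let $e_{jk}$ be the coefficient of $z^j$ in the power $f^k$. Then $T$ is the infinite matrix whose entry in row $(r,j)$ and column $(s,k)$ is $Q_{rs}e_{jk}$ for $k\ge1$, and $0$ for $k=0$. The identity $(cz+d)f^k=(az+b)f^{k-1}$ yields
\begin{equation}\label{eq:rec}
d\,e_{jk}=a\,e_{j-1,k-1}+b\,e_{j,k-1}-c\,e_{j-1,k},\qquad e_{j0}=\delta_{j0},\quad e_{-1,k}=0 .
\end{equation}
Moreover, $\Log(cz+d)=\Log d-\sum_{k\ge1}(-c/d)^kz^k/k$. Hence $v\in\Dir^C$, with
\begin{equation}\label{eq:vnorm}
\|v\|\le\kappa\max_{r\to s}\max\Big\{|\Log d_{rs}|,\ \sqrt{-\log(1-|c_{rs}/d_{rs}|^2)}\Big\}.
\end{equation}

\begin{proposition}\label{prop:norm}
We have $\|T\|\le\theta$, and $\|T-T\Pi_m\|\le\theta^m$ for all $m\ge1$.
\end{proposition}

\begin{proof}
Each $f_{rs}$ is injective or constant, and each component of $h-\Pi_mh$ vanishes to order at least $m$ at $0$. By Lemma \ref{lem:area},
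\[
\|T(h-\Pi_mh)\|\le\kappa\rho^m\|h\|\le\theta^m\|h\|.
\]
Since $T\Pi_1=0$, the case $m=1$ is the bound for $T$.
\end{proof}

Consequently $g=\sum_{n\ge0}T^nv$ converges in $\Dir^C$ and solves the Poisson equation $g=v+Tg$. We write
\[
\Lambda=[g]_0=\sum_{n=0}^\infty[T^nv]_0 .
\]

\subsection{The sum of the series}

\begin{theorem}\label{thm:sum}
Every real contracting system satisfies $\lambda(Q,B)=\Lambda$.
\end{theorem}

\begin{proof}
For each edge and each $x\in[-1,1]$,
\begin{equation}\label{eq:action}
B\,(x,1)^\top=(cx+d)\,(f(x),1)^\top,\qquad cx+d>0,\quad|f(x)|\le\rho .
\end{equation}
Thus every $B_{rs}$, and hence $G_n$, maps $K$ into itself. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with this property satisfies $|b\pm a|\le d\pm c$, so $|a|,|b|,|c|\le d$. If we measure matrices by their largest absolute entry, then $\|G_n\|$ is therefore the lower right entry of $G_n$.

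Write $G_n(0,1)^\top=\|G_n\|\,(x_n,1)^\top$, with $G_0=\Id$. Then $x_n\in[-\rho,\rho]$ is determined by $r_0,\dots,r_n$. By \eqref{eq:action},
\[
x_{n+1}=f_{r_nr_{n+1}}(x_n),\qquad
\frac{\|G_{n+1}\|}{\|G_n\|}=c_{r_nr_{n+1}}x_n+d_{r_nr_{n+1}} .
\]
The Markov property and \eqref{eq:Tv} now give
\[
\E\Big[\log\frac{\|G_{n+1}\|}{\|G_n\|}+g_{r_{n+1}}(x_{n+1})-g_{r_{n+1}}(0)\ \Big|\ r_0,\dots,r_n\Big]
=(v+Tg)_{r_n}(x_n)=g_{r_n}(x_n).
\]
By stationarity, $\E\,g_{r_{n+1}}(0)=\Lambda$. Taking expectations, we see that
\[
\E\big[\log\|G_n\|+g_{r_n}(x_n)\big]
\]
changes by exactly $\Lambda$ when $n$ increases by $1$. Since $g$ is bounded on $[-\rho,\rho]$, it follows that $\E\log\|G_n\|=n\Lambda+O(1)$.
\end{proof}

Proposition \ref{prop:lift} and Theorem \ref{thm:sum} prove Theorem \ref{thm:series}.

\begin{remark}\label{rmk:same}
Theorem \ref{thm:sum} also gives the particular series of \cite[Subsection 3.4]{A26}. That paper uses a chain $(Q,\pi)$ with one matrix $F_s$, written $F(B_s)$ there, for each state $s$. Each $F_s$ maps $K\setminus\{0\}$ into $\inte K$, and so does $F_s^\top$, since $K$ is self-dual. By the second half of the proof of Proposition \ref{prop:lift}, the real system
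\[
Q^*_{rs}=\pi_sQ_{sr}/\pi_r,\qquad B^*_{rs}=F_s^\top
\]
is contracting. Its products are distributed as the transposes of the original products, so it has the same exponent. For this system, \eqref{eq:Tv} defines exactly the infinite matrix and the seed vector of \cite{A26}.
\end{remark}

\section{Truncation and polynomial-time evaluation}\label{sec:eval}

In this section we prove Theorem \ref{thm:cost}. Let $T_m=\Pi_mT\Pi_m$. This matrix keeps the upper-left $m\times m$ corner of each block of $T$. Put
\[
\Lambda_{n,m}=\sum_{k=0}^{n-1}[T_m^kv]_0 .
\]

\begin{theorem}\label{thm:bound}
For every contracting system, real or not, and all $n,m\ge1$,
\[
|\Lambda-\Lambda_{n,m}|\le H\,(\theta^n+\theta^m),\qquad\text{where}\quad H=\frac{\|v\|\sum_r|\pi_r|}{(1-\theta)^3}.
\]
\end{theorem}

\begin{proof}
Let $S=T\Pi_m$. We have $T_m^k=\Pi_mS^k$ for $k\ge1$, and $\Pi_m$ preserves constant terms. So $[T_m^kv]_0=[S^kv]_0$ for all $k\ge0$. By Proposition \ref{prop:norm}, $T$ and $S$ have norm at most $\theta$, and
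\[
\|T^k-S^k\|=\Big\|\sum_{j=0}^{k-1}T^j(T-S)S^{k-1-j}\Big\|\le k\,\theta^{k-1}\theta^m\qquad(k\ge1).
\]
Therefore
\[
\Big\|g-\sum_{k=0}^{n-1}S^kv\Big\|\le\Big(\frac{\theta^n}{1-\theta}+\frac{\theta^m}{(1-\theta)^2}\Big)\|v\|.
\]
To finish, use $|[h]_0|\le\|h\|\sum_r|\pi_r|/(1-\rho)$ and $\rho\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
For the system \eqref{eq:lift} we have $\Lambda=\lambda$. Theorem \ref{thm:bound} gives $n=O(\log(1/\vep))$ with $|\lambda-\Lambda_{n,n}|<\vep/2$. Finding $\pi$ takes $O(1)$ operations. The recurrence \eqref{eq:rec} produces $T_n$ in $O(n^2)$ operations, and the non-constant coefficients of $\Pi_nv$ take $O(n)$. The $n-1$ matrix--vector products then take $O(n^3)$.

The only transcendental quantities are the finitely many numbers $\log d_{rs}$. Since $T$ annihilates constants, they enter only through $[v]_0$, and linearly. The series
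\[
\log d=2\sum_{k\ge0}\frac1{2k+1}\Big(\frac{d-1}{d+1}\Big)^{2k+1}\qquad(d>0)
\]
gives them within $\vep/2$ in $O(\log(1/\vep))$ operations.
\end{proof}

\section{Analytic dependence on the data}\label{sec:analytic}

Let $A(t)$ and $P(t)$ be as in Theorem \ref{thm:analytic}. Choose a connected open set $W\subset\mathbb C$ containing $t_0$ on which their entries extend holomorphically, the extensions agreeing with the given data on $W\cap\R$. Construct the graph, the matrices $U_r$ and the signs from a multicone at $t_0$, and keep them fixed. Then \eqref{eq:lift} defines $Q(t)$ and $B(t)$ for $t\in W$, and $Q(t)\one=\one$ by the identity theorem. Our domain is
\[
\Omega=\big\{t\in W:\ (Q(t),B(t))\text{ satisfies (S1), (S2) and (S3)}\big\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Conditions (S1) and (S3) are open, and $\theta(t)$ is continuous where (S1) holds. So $\Omega$ is open. It contains $t_0$ by Proposition \ref{prop:lift}.

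Each $\Lambda_{n,n}(t)$ is a polynomial in the entries of $Q(t)$, $B(t)$ and $\pi(t)$ and in the functions $1/d_{rs}(t)$ and $\Log d_{rs}(t)$. Hence it is holomorphic on $\Omega$. On a compact subset of $\Omega$, the function $\theta(t)$ stays away from $1$, and $H(t)$ is bounded by \eqref{eq:vnorm}. By Theorem \ref{thm:bound}, $\Lambda_{n,n}\to\Lambda$ locally uniformly on $\Omega$. Thus $\Lambda$ is holomorphic.

For real $t\in\Omega$ the system is real and contracting. Theorem \ref{thm:sum} and Proposition \ref{prop:lift} then give $\Lambda(t)=\lambda(A(t),P(t))$. The assertion about the Taylor series holds for every holomorphic function on $\Omega$.
\end{proof}

\begin{remark}
The proof that $\Lambda$ is holomorphic applies to any holomorphic family of contracting systems, in one or several parameters. For the family used in \cite[Section 5]{A26}, conditions $(\Omega2)$--$(\Omega5)$ listed there imply (S1)--(S3). So the domain obtained there is also recovered.
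\end{remark}

\section{Computing the derivatives}\label{sec:deriv}

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
Choose $R>0$ so that the disk $|t-t_0|\le R$ lies in $\Omega$. Let $\theta_*<1$ and $H_*$ be upper bounds for $\theta(t)$ and $H(t)$ on this disk. Cauchy's estimate and Theorem \ref{thm:bound} give
\[
\big|\lambda^{(q)}(t_0)-\Lambda_{n,n}^{(q)}(t_0)\big|\le\frac{2H_*\,q!}{R^q}\,\theta_*^{\,n}.
\]
This is less than $\vep/2$ for some $n=O(\log(1/\vep))$.

To find $\Lambda_{n,n}^{(q)}(t_0)$, put $t=t_0+u$ and run the algorithm of Section \ref{sec:eval} in the ring $\R[u]/(u^{q+1})$, obtaining $\pi$ by Cramer's rule. The algorithm divides only by positive integers, by $d_{rs}(t)$ and by $\det Z(t)$, and all of these are units of the ring. Each of its $O(n^3)$ ring operations costs $O(q^2)$ real operations. Finally, $\Log(d_{rs}(t)/d_{rs}(t_0))$ is a finite sum in the ring. The constants $\log d_{rs}(t_0)$ enter linearly, with coefficients independent of $n$, and are computed to accuracy $O(\vep)$ as before.
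\end{proof}

\appendix

\section{Invariant cones}\label{sec:app}

The argument below is the usual construction of an adapted metric and an invariant cone field.

\begin{proof}[Proof of Proposition \ref{prop:cones}]
With $N$ as in Definition \ref{def:puh}, put
\[
\gamma_k(\omega)=\frac{\|A^k(\omega)|_{E^w(\omega)}\|}{\|A^k(\omega)|_{E^d(\omega)}\|},\qquad
\phi=\gamma_0+\dots+\gamma_{N-1}\ge1 .
\]
Since $\gamma_{k+1}(\omega)=\gamma_1(\omega)\gamma_k(\sigma\omega)$, we have
\[
\gamma_1(\omega)\phi(\sigma\omega)=\phi(\omega)-1+\gamma_N(\omega)<\phi(\omega).
\]
Consider the open arcs
\[
I(\omega)=\big\{[u^d+u^w]:\ u^d\in E^d(\omega),\ u^w\in E^w(\omega),\ \phi(\omega)\|u^w\|<\|u^d\|\big\}.
\]
They depend continuously on $\omega$. The matrix $A_{\omega_0}$ multiplies the ratio $\|u^w\|/\|u^d\|$ by $\gamma_1(\omega)$, so $[A_{\omega_0}](\overline{I(\omega)})\subset I(\sigma\omega)$. By compactness of $\widehat\Sigma$, there is $L\ge1$ such that
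\begin{equation}\label{eq:robust}
[A_{\omega_0}]\big(\overline{I(\eta)}\big)\subset I(\eta')
\end{equation}
whenever $\eta$ agrees with $\omega$, and $\eta'$ agrees with $\sigma\omega$, in the coordinates $|k|\le L$.

For each admissible word $w=w_{-L}\cdots w_L$, choose $\eta\in\widehat\Sigma$ with central word $w$ and set $M_w=I(\eta)$. If $w\to w'$ in the $L$-block recoding, there is $\omega\in\widehat\Sigma$ such that $w$ and $w'$ are the central words of $\omega$ and $\sigma\omega$. Then $A_{w'}=A_{\omega_0}$, and \eqref{eq:robust} reads $[A_{w'}](\overline{M_w})\subset M_{w'}$. Thus $\{M_w\}$ is a multicone.
\end{proof}

\end{document}
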